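\documentclass[reprint,amsmath,amssymb,pra]{revtex4-2}

\newcommand{\En}{\hat{\mathcal{E}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\vac}{\varnothing}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Vs}{\mathcal{V}_{\text{s}}}
\newcommand{\statement}[2]{\par\medskip\noindent{\itshape #1: #2}\par\medskip}

\begin{document}

\title{Nonlocality of the energy density for multiphoton states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Federico and Jauslin [arXiv:2306.09793] proved that the mean energy density of a single photon cannot vanish throughout any open region. In this article we extend the nonlocality of the energy to pure and mixed multiphoton states whose total energy has finite moments. The mean value is then no longer sufficient, since it can have compact support for a superposition of the vacuum and two photons. We prove that every state with at most $N$ photons, other than the vacuum, is distinguished from the vacuum in every open spacetime region by one of the first $N$ moments of the locally measured energy. We also show that $N-1$ moments do not suffice. At a fixed time we obtain an explicit lower bound involving the first $N$ Wick powers of the energy density. If all moments are used, the nonlocality extends to every state whose photon-number distribution decays faster than every Poisson distribution, and this threshold is optimal. The same threshold strengthens Knight's theorem [J. Math. Phys. {\bf 2}, 459 (1961)], which requires a bounded number of quanta.
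\end{abstract}

\maketitle

\section{Introduction}

How well light can be confined once its photon content is prescribed is a question as old as quantum field theory; a recent review is \cite{GSreview}. We follow Knight \cite{Knight}, who calls a state strictly localized in a region if every observable outside that region has its vacuum expectation value. The known obstructions to strict localization are of two kinds.

The first kind allows arbitrary local observables. Knight showed that the vacuum is the only strictly localized state with a bounded number of quanta. De Bi\`evre \cite{DeBievre} generalized this theorem using Weyl operators, and Rustad, Gulla, and Skaar \cite{RGS} recently extended it to mixed states. The strictly localized states, characterized by Licht \cite{Licht}, include suitable coherent states and also states arbitrarily close to a single photon \cite{GS}. The theorems of Knight's type show that a localized excitation contains arbitrarily large photon numbers, but they do not say how probable these numbers must be.

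The second kind uses only the energy density. Bia{\l}ynicki-Birula \cite{BB98} and Bia{\l}ynicki-Birula and Bia{\l}ynicka-Birula \cite{BB09} showed that a single photon has unavoidable energy tails. Federico and Jauslin \cite{FJ} proved that the mean energy density of an arbitrary single-photon state cannot vanish on an open set. Their argument rests on the antilocality of the frequency operator $\Omega=(-\Delta)^{1/2}$ \cite{SG,Masuda,Murata} and on the fact that this mean value is a sum of squares. They also voiced the expectation that on-demand sources achieve a local energy density by emitting infinitely many multiphoton components.

For a superposition of different photon numbers the sum-of-squares structure is lost, and the mean energy density can be negative \cite{EGJ,KF}. In this article we determine what replaces the result of \cite{FJ}. For states with at most $N$ photons, the first $N$ moments of the local energy are sufficient to reveal the state in any open region, and in general they are necessary. In particular, two photons can localize the mean energy density. For an unbounded photon number, with probabilities $p_n$, some moment reveals the state whenever $(n!\,p_n)^{1/n}\to0$. This limit cannot be replaced by any positive number.

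Some of our tools come from other contexts. Langerholc and Schroer \cite{LS1,LS2} used spacetime limits to recover products of free fields from Wick polynomials and currents, and Carpi and Conti \cite{CC} studied the algebras generated by the energy-momentum tensor. Those works make it plausible that energy correlations of sufficiently high order detect a finite number of photons. Our separation of singular and regular terms in an operator product adapts an idea of Nikolov, Stanev, Rehren, and Todorov \cite{NST,NRT}. To our knowledge the optimal order $N$, the fixed-time bound, and the Poisson threshold are new.

Sections \ref{states} and \ref{detection} introduce the states and the observables. Section \ref{finite} treats a bounded photon number and Sec.~\ref{infinite} an unbounded one. Section \ref{examples} gives examples which show that both thresholds are optimal. Technical proofs are collected in the appendixes.

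\section{Representation of a general multiphoton state}\label{states}

We set $\hbar=c=\varepsilon_0=1$ and write $x=(t,\vec x)$. The electric and magnetic fields are grouped into a six-component operator $\hat\phi=(\vec{\hat E},\vec{\hat B})=\hat\alpha+\hat\alpha^\dag$, with annihilation part
\begin{equation}
\hat\alpha(x)=i\sum_{\sigma=\pm}\int\!\frac{d^3k\,\sqrt{\omega}}{\sqrt{2(2\pi)^{3}}}
\Big(\vec\epsilon_\sigma,\frac{\vec k}{\omega}\times\vec\epsilon_\sigma\Big)
e^{i\vec k\cdot\vec x-i\omega t}\,\hat a_{\vec k,\sigma}.\label{alpha}
\end{equation}
Here $\omega=|\vec k|$, and the unit polarization vectors satisfy $i\vec k\times\vec\epsilon_\sigma=\sigma\omega\vec\epsilon_\sigma$. We denote the Hamiltonian by $\hat H$ and the vacuum by $\ket\vac$.

By purification, any pure or mixed state is represented by a unit vector $\Psi$ in $\mathcal F\otimes\mathcal K$, where $\mathcal F$ is the Fock space and the fields act trivially on the auxiliary space $\mathcal K$. Let $p_n$ be the probability of finding $n$ photons. The state has \emph{at most $N$ photons} if $p_n=0$ for $n>N$, and it is the vacuum if $p_0=1$. We write $\langle\hat X\rangle=\langle\Psi,\hat X\Psi\rangle$ and
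\begin{equation}
\delta\langle\hat X\rangle=\langle\hat X\rangle-\bra\vac\hat X\ket\vac .
\end{equation}

We call a state \emph{regular} if all moments of $\hat H$ are finite, i.e., if $\Psi$ lies in the common domain $\cD$ of the powers of $\hat H$. This standard condition ensures that all the local moments considered below exist. It has two consequences (Appendix \ref{bounds}):
\begin{itemize}
\item[(R1)] Matrix elements of $\no{\hat\phi_{j_1}(x_1)\cdots\hat\phi_{j_n}(x_n)}$ between vectors of $\cD$ are smooth and solve the wave equation in each argument.
\item[(R2)] Normal-ordered polynomials in $\hat\phi(x)$, averaged with a test function in spacetime or in time alone, map $\cD$ into itself.
\end{itemize}

The vacuum two-point function is (Appendix \ref{twopoint})
\begin{equation}
W_{ij}(z)=\bra\vac\hat\phi_i(y+z)\hat\phi_j(y)\ket\vac=\frac{w_{ij}(z)}{s(z)^3},\label{W}
\end{equation}
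where $z=(t,\vec z)$, $s(z)=t^2-|\vec z|^2$, and $t$ is understood as $t-i0$. The $w_{ij}=w_{ji}$ are homogeneous quadratic polynomials, and
\begin{equation}
w_{ij}(t,\vec0)=t^2\delta_{ij}/\pi^2.\label{axis}
\end{equation}

\section{Detection model --- Moments of the local energy}\label{detection}

The energy density and its Wick powers are the local observables
\begin{equation}
\En_m(x)=2^{-m}\,\no{\Big(\sum_{j=1}^6\hat\phi_j(x)^2\Big)^m},\qquad \En=\En_1 .
\end{equation}
Their vacuum expectation values vanish for $m\geq1$. A detector that operates in an open spacetime region $\cO$ is modeled by
\begin{equation}
\En(f)=\int d^4x\,f(x)\,\En(x),
\end{equation}
where the \emph{profile} $f\geq0$ belongs to $C_c^\infty(\cO)$. Some averaging in time is needed because the energy in a volume at a sharp time has infinite vacuum variance. The duration, like the volume, may be arbitrarily small. All open sets are taken to be nonempty.

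We say that a regular state is \emph{dark to order $M$} in $\cO$ if
\begin{equation}
\delta\langle\En(f)^m\rangle=0,\qquad m=1,\dots,M,\label{dark}
\end{equation}
for all profiles $f$ supported in $\cO$. This condition involves only the outcome statistics of one detector at a time. A strictly localized regular state is dark to all orders outside its region of localization.

As an auxiliary quantity we use the Glauber-type intensity \cite{Glauber}
\begin{equation}
I(x)=\sum_{j=1}^6\|\hat\alpha_j(x)\Psi\|^2,\qquad \int d^3x\,I(t,\vec x)=\langle\hat H\rangle .
\end{equation}
It is not the expectation value of a local observable. It is related to the mean energy density by
\begin{equation}
\langle\En(x)\rangle=I(x)+\operatorname{Re}\sum_j\langle\hat\alpha_j(x)^2\rangle .\label{mean}
\end{equation}
The last term is absent for single photons, but in general it can cancel the first.

\section{Proof of the nonlocality for states with at most $N$ photons}\label{finite}

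In this section we prove the following two statements, for $N\geq1$. The first concerns a fixed time, as in \cite{FJ}.

\statement{Theorem 1}{Consider a regular state with at most $N$ photons. For every point $x$ there is an $m\in\{1,\dots,N\}$ such that
\begin{equation}
|\langle\En_m(x)\rangle|\geq\frac{m!\,(m+2)!}{2}\left(\frac{I(x)}{12N^2}\right)^m.\label{bound}
\end{equation}
Unless the state is the vacuum, the right-hand side is positive, at each fixed time, on a dense open subset of $\mathbb R^3$.}

\statement{Theorem 2}{A regular state with at most $N$ photons that is dark to order $N$ in some open region is the vacuum.}

The proofs use three lemmas. In the third, $C_T=\{(t,\vec z):|\vec z|\leq t\leq T\}$ denotes a truncated forward cone.

\statement{Lemma 1}{If a state of finite mean energy is not the vacuum, then $\int_{\mathcal S}d^3x\,I(t,\vec x)>0$ for every $t$ and every open set $\mathcal S\subset\mathbb R^3$.}

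\statement{Lemma 2}{If a regular state is dark to order $M$ in $\cO$, then $\delta\langle\En(f_1)\cdots\En(f_m)\rangle=0$ for all $m\leq M$ and all $f_1,\dots,f_m\in C_c^\infty(\cO)$.}

\statement{Lemma 3}{Let $\hat X$, $\hat Y$ and their adjoints map $\cD$ into itself, and let $m\geq1$. Suppose that a regular state satisfies $\delta\langle\hat X\En(x)\En_m(y)\hat Y\rangle=0$ as a distribution on $\cO\times\cO$. Then
\begin{equation}
\delta\langle\hat X\En_{m+1}(y)\hat Y\rangle=0\qquad\forall y\in\cO.\label{raise}
\end{equation}
If $m=1$ and $(t,\vec y)+C_T\subset\cO$, then in addition
\begin{equation}
\sum_j\delta\langle\hat X\,\no{\hat\phi_j(t',\vec y)\hat\phi_j(t,\vec y)}\,\hat Y\rangle=0\label{bilocal}
\end{equation}
for $t\leq t'\leq t+T$.}

Lemmas 2 and 3 are proved in Appendixes \ref{ordering} and \ref{cone}. Lemma 1 is the argument of \cite{FJ} applied to matrix elements. It relies on antilocality \cite{SG,Masuda,Murata}: if $v\in L^2(\mathbb R^3)$ belongs to the domain of $\Omega$, and $v$ and $\Omega v$ both vanish on an open set, then $v=0$.

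\emph{Proof of Lemma 1.} For $\Phi\in\mathcal F\otimes\mathcal K$ put $(\vec e,\vec b)=\langle\Phi,\hat\alpha(t,\cdot)\Psi\rangle$. These fields are square integrable, and (\ref{alpha}) gives $\Omega\vec e=i\nabla\times\vec b$. If the integral of $I$ over $\mathcal S$ is zero, then $\vec e$ and $\vec b$ vanish in $\mathcal S$, and therefore so does $\Omega\vec e$. Convolving with mollifiers of small support and using antilocality gives $\vec e=0$, hence also $\vec b=0$. Since $\Phi$ is arbitrary, $\langle\hat H\rangle=0$. \hfill$\square$

For a state that commutes with the photon number we have $\langle\En\rangle=I$. Lemma 1 thus contains the theorem of \cite{FJ}, with no regularity assumption beyond finite mean energy.

\subsection{Fixed time}

We use two classical inequalities of Bernstein \cite{BE,Boas}:
\begin{itemize}
\item[(B1)] If a polynomial $F$ of degree at most $N$ satisfies $|F|\leq A$ on $[-L,L]$, then $|F'(0)|\leq NA/L$.
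\item[(B2)] If an entire function satisfies $|F(\zeta)|\leq Ce^{a|\zeta|}$ on $\mathbb C$ and $|F|\leq A$ on $\mathbb R$, then $|F'(0)|\leq aA$.
\end{itemize}
Both hold for functions with values in a Hilbert space, as one sees by taking the scalar product with a unit vector.

\emph{Proof of Theorem 1.} Let $d\nu$ be the uniform probability measure on the unit sphere of $\mathbb R^6$. Define $V(\zeta)\in L^2(d\nu;\mathcal F\otimes\mathcal K)$ by
\begin{equation}
V(\zeta):\ \nu\longmapsto e^{\zeta\,\nu\cdot\hat\alpha(x)}\Psi .\label{V}
\end{equation}
This is a polynomial in $\zeta$ of degree at most $N$, and $\|V'(0)\|^2=I(x)/6$. For real $\zeta$ the binomial formula gives
\begin{equation}
\|e^{\zeta\,\nu\cdot\hat\alpha}\Psi\|^2=\sum_{l\geq0}\frac{\zeta^l}{l!}\langle\no{(\nu\cdot\hat\phi)^l}\rangle ,
\end{equation}
where the terms with $l>2N$ are zero. The odd terms disappear on averaging over $\nu$. For the even terms we use
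\begin{equation}
\int d\nu\,(\nu\cdot v)^{2m}=\frac{2\,(2m)!}{4^m\,m!\,(m+2)!}\,|v|^{2m},\quad v\in\mathbb R^6,
\end{equation}
which is an identity of polynomials and can therefore be applied under normal ordering. We obtain
\begin{equation}
\|V(\zeta)\|^2=1+\sum_{m\geq1}\frac{2\langle\En_m(x)\rangle}{m!\,(m+2)!}\left(\frac{\zeta^2}{2}\right)^m,\label{generating}
\end{equation}
with only $m\leq N$ contributing. Set
\begin{equation}
\lambda=\max_{1\leq m\leq N}\left(\frac{2|\langle\En_m(x)\rangle|}{m!\,(m+2)!}\right)^{1/m}.
\end{equation}
If $\lambda L^2\leq1$, then $\|V(\zeta)\|^2\leq\sum_{m\geq0}2^{-m}=2$ on $[-L,L]$, and (B1) gives $I(x)/6\leq2N^2/L^2$. Taking $L=\lambda^{-1/2}$, or $L\to\infty$ if $\lambda=0$, we find $I(x)\leq12N^2\lambda$. This is (\ref{bound}). The last assertion follows from Lemma 1 and the continuity of $I$. \hfill$\square$

\subsection{Moments of the measured energy}

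\emph{Proof of Theorem 2.} Suppose that the state is dark to order $N$ in $\cO$. We show by induction on $m=1,\dots,N$ that
\begin{equation}
\delta\langle\En(f_1)\cdots\En(f_l)\,\En_m(y)\rangle=0\label{induction}
\end{equation}
for all $0\leq l\leq N-m$, all $f_i\in C_c^\infty(\cO)$, and all $y\in\cO$. The left-hand side is smooth in $y$ by (R1) and (R2), so the case $m=1$ is Lemma 2.

Assume (\ref{induction}) for some $m<N$, and let $l\leq N-m-1$. There is room for one more factor $\En(f_{l+1})$, with $f_{l+1}$ arbitrary. The hypothesis of Lemma 3 therefore holds with $\hat X=\En(f_1)\cdots\En(f_l)$ and $\hat Y=1$, and (\ref{raise}) gives (\ref{induction}) for $m+1$.

Taking $l=0$ shows that $\langle\En_m(y)\rangle=0$ in $\cO$ for all $m\leq N$. By Theorem 1 the state is the vacuum. \hfill$\square$

Thus, for a state with at most $N$ photons other than the vacuum, every region $\cO$ contains a profile $f_0$ with $\delta\langle\En(f_0)^m\rangle\neq0$ for some $m\leq N$. Such profiles are in fact generic. For any profile $f$, the quantity $\delta\langle\En(f+\epsilon f_0)^m\rangle$ is a polynomial of degree $m$ in $\epsilon$, so it vanishes for at most $m$ values of $\epsilon$.

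\section{Proof of the nonlocality for an unbounded photon number}\label{infinite}

We now replace the bound on the photon number by the condition
\begin{equation}
\lim_{n\to\infty}(n!\,p_n)^{1/n}=0 .\label{tail}
\end{equation}
Equivalently, for every $\mu>0$ there is a constant $C_\mu$ such that $p_n\leq C_\mu\mu^n/n!$ for all $n$.

\statement{Theorem 3}{Consider a state satisfying (\ref{tail}) and an open region $\cO$.
(a) If the state is regular and dark to all orders in $\cO$, it is the vacuum.
(b) Without any assumption on the energy, if the state agrees with the vacuum on all Weyl operators localized in $\cO$, it is the vacuum.}

Both parts rest on a growth estimate. Let $\hat A$ be the annihilation operator of one mode, with $[\hat A,\hat A^\dag]=\kappa$. Then
\begin{equation}
\|\hat A^m\Psi\|^2\leq\kappa^m\sum_{n\geq m}\frac{n!\,p_n}{(n-m)!}\leq C_\mu e^{\mu}(\kappa\mu)^m .
\end{equation}
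Hence $e^{\zeta\hat A}\Psi$ is an entire function of $\zeta$, and for every $\mu>0$
\begin{equation}
\|e^{\zeta\hat A}\Psi\|\leq(C_\mu e^\mu)^{1/2}\,e^{\sqrt{\kappa\mu}\,|\zeta|}.\label{growth}
\end{equation}
The photon number does not control the pointlike operators $\hat\alpha_j(x)$ in this way. For part (a) we therefore use (\ref{bilocal}) to pass to fields averaged in time.

\emph{Proof of (a).} Fix $(t_0,\vec y)\in\cO$ and choose $T>0$ such that $(t,\vec y)+C_T\subset\cO$ for all $t\in[t_0,t_0+T]$. For a real nonzero $g\in C_c^\infty((t_0,t_0+T))$ define
\begin{equation}
\hat Q_j=\int dt\,g(t)\hat\phi_j(t,\vec y)=\hat A_j+\hat A_j^\dag,\quad
\hat Z=\sum_j\no{\hat Q_j^2}.
\end{equation}
The $\hat A_j$ belong to six orthogonal modes of equal norm, $[\hat A_i,\hat A_j^\dag]=\kappa\delta_{ij}$ with $\kappa>0$ (Appendix \ref{twopoint}). In particular the $\hat Q_j$ commute.

We claim that $\delta\langle\hat X\hat Z^l\rangle=0$ for every $l\geq0$ and every finite product $\hat X$ of operators $\En(f)$ with $f\in C_c^\infty(\cO)$, including $\hat X=1$. For $l=0$ this is Lemma 2. If it holds for $l$, then Lemma 3 applies with $m=1$ and $\hat Y=\hat Z^l$. The normal product in (\ref{bilocal}) is symmetric in $t$ and $t'$, so (\ref{bilocal}) holds for all $t,t'\in[t_0,t_0+T]$. Integrating against $g(t)g(t')$ proves the claim for $l+1$.

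On polynomials in the $\hat Q_j$, normal ordering acts as $\exp(-\kappa\Delta_6/2)$, where $\Delta_6$ is the Laplacian of $\mathbb R^6$. This operation preserves rotation invariance. Hence $\no{(\sum_j\hat Q_j^2)^m}$ is a polynomial in $\hat Z$, and the claim gives
\begin{equation}
\Big\langle\no{\Big(\sum_j\hat Q_j^2\Big)^m}\Big\rangle=0,\qquad m\geq1 .
\end{equation}

Define $V(\zeta)$ by (\ref{V}) with $\hat A_j$ in place of $\hat\alpha_j(x)$. The estimate (\ref{growth}) holds for $\nu\cdot\hat A$ uniformly in $\nu$, and all the series converge absolutely. The computation leading to (\ref{generating}) now yields $\|V(\zeta)\|=1$ for all real $\zeta$. By (B2), $\|V'(0)\|\leq\sqrt{\kappa\mu}$ for every $\mu>0$. Therefore $\hat A_j\Psi=0$ for all $j$.

Since $g$ is arbitrary and $\hat\alpha_j(x)\Psi$ is continuous, $I(t_0,\vec y)=0$. This holds at every point of $\cO$, so the state is the vacuum by Lemma 1. \hfill$\square$

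\emph{Proof of (b).} Let $\hat\phi(h)=\hat A+\hat A^\dag$ be the field averaged with a real six-component test function $h$ supported in $\cO$. For real $u$,
\begin{equation}
\langle e^{iu\hat\phi(h)}\rangle=\bra\vac e^{iu\hat\phi(h)}\ket\vac\,\langle e^{-iu\hat A}\Psi,e^{iu\hat A}\Psi\rangle .
\end{equation}
The entire function $\langle e^{\zeta^\star\hat A}\Psi,e^{\zeta\hat A}\Psi\rangle$ is thus equal to 1 on the imaginary axis, and hence everywhere. On the real axis this says that $\|e^{\zeta\hat A}\Psi\|=1$, so (\ref{growth}) and (B2) give $\hat A\Psi=0$. By the Reeh-Schlieder property \cite{RS}, the modes $\hat\phi(h)\ket\vac$ span a dense subspace of the one-photon space. As the mean photon number is finite, $\Psi$ is annihilated by the annihilation operator of every mode. \hfill$\square$

\section{Illustration and optimality of the results}\label{examples}

Let $\Vs\subset\mathbb R^3$ be any ball, and let
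\begin{equation}
\Vs'=\{(t,\vec x):\operatorname{dist}(\vec x,\Vs)>|t|\}
\end{equation}
be its causal complement. At $t=0$ this is the whole exterior of the ball.

\statement{Theorem 4}{There are regular pure states, different from the vacuum, with each of the following properties.
(a) For any given $N\geq2$, the state has at most $N$ photons, it is dark to order $N-1$ in $\Vs'$, and $\langle\En_m\rangle=0$ in $\Vs'$ for $1\leq m<N$.
(b) For any given $\mu>0$, the state is strictly localized, dark to all orders in $\Vs'$, and $(n!\,p_n)^{1/n}\to\mu$.
(c) The state has at most three photons, $p_1$ is as close to 1 as desired, and $\langle\En\rangle=0$ in $\Vs'$.}

\subsection{Optimality of the order $N$}

Take a real smooth vector field $\vec G$ supported in $\Vs$, with $\nabla\times\vec G\not\equiv0$, and put
\begin{equation}
\hat q=\int d^3x\,\vec G(\vec x)\cdot\vec{\hat E}(0,\vec x)=\hat c+\hat c^\dag .
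\end{equation}
We normalize $\vec G$ so that $[\hat c,\hat c^\dag]=1$. The mode function decreases rapidly in $\vec k$, and $\hat q$ commutes with all fields in $\Vs'$.

Let $\mathrm{He}_{2N}$ be the monic Hermite polynomial, so that $\mathrm{He}_{2N}(\hat q)\ket\vac=(\hat c^\dag)^{2N}\ket\vac$. Choose $\beta>0$ such that $1+\beta\,\mathrm{He}_{2N}\geq0$ on $\mathbb R$. A nonnegative polynomial of degree $2N$ can be written on $\mathbb R$ as $|P|^2$, with $P$ a complex polynomial of degree $N$. The vector
\begin{equation}
\Psi_N=P(\hat q)\ket\vac,\qquad |P|^2=1+\beta\,\mathrm{He}_{2N},
\end{equation}
is normalized and regular. It has at most $N$ photons, and $p_N>0$. If $\hat X$ is built from fields in $\Vs'$, it commutes with $P(\hat q)$, and so
\begin{equation}
\delta\langle\hat X\rangle=\beta\,\bra\vac\hat c^{\,2N}\hat X\ket\vac .
\end{equation}
This vanishes whenever $\hat X$ creates fewer than $2N$ photons. That is the case for $\En(f)^m$ and for $\En_m(x)$ with $m<N$, which proves (a).

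For $N=2$ one can take $\beta=1/6$ and $P(q)=(q^2-3)/\sqrt6$. In terms of the number states of the mode $\hat c$,
\begin{equation}
\Psi_2=\sqrt{\tfrac13}\,\ket2-\sqrt{\tfrac23}\,\ket0 .
\end{equation}
Here $\langle\hat c^\dag\hat c\rangle=-\langle\hat c^2\rangle=2/3$. With $\psi_j(x)=\bra\vac\hat\phi_j(x)\hat q\ket\vac$, Eq.~(\ref{mean}) gives $\langle\En\rangle=\frac43\sum_j(\operatorname{Im}\psi_j)^2$. Since $2i\operatorname{Im}\psi_j=[\hat\phi_j,\hat q]$, the canonical commutation relations yield
\begin{equation}
\langle\En(0,\vec x)\rangle=\tfrac13\,|\nabla\times\vec G(\vec x)|^2 .
\end{equation}
The mean energy density is therefore supported in $\Vs$. In $\Vs'$ the $\psi_j$ are real, and the state shows up at second order through $\langle\En_2\rangle=\frac94I^2$.

\subsection{Optimality of the Poisson threshold}

Part (b) is Knight's example \cite{Knight}. The coherent state $e^{i\sqrt\mu\,\hat q}\ket\vac$ is regular, and it agrees with the vacuum in $\Vs'$ because $\hat q$ commutes with the fields there. It has $p_n=e^{-\mu}\mu^n/n!$.

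\subsection{States close to a single photon}

For (c) we adapt the two-mode construction of Gulla and Skaar \cite{GS}. Their strictly localized state is an infinite series of number states. For the mean energy density, two terms are enough.

Let $\theta\not\equiv0$ be smooth and supported in $\Vs$, with unitary Fourier transform $\tilde\theta$. Take $\vec G_K=\theta(\vec x)e^{iKx_3}(1,i,0)/\sqrt2$ and define
\begin{equation}
\hat b=\int d^3x\,\vec G_K^{\,\star}\cdot(\vec{\hat E}+i\vec{\hat B})\big|_{t=0}=\gamma_+\hat c_1+\gamma_-\hat c_2^\dag .
\end{equation}
By (\ref{alpha}), $\vec{\hat E}+i\vec{\hat B}$ annihilates helicity $+$ and creates helicity $-$. The normalized modes $\hat c_1$ and $\hat c_2$ are therefore orthogonal, and
\begin{equation}
\gamma_\pm^2=\frac12\int d^3k\ \omega\,|\tilde\theta(\vec k-K\vec e_3)|^2\Big(1\pm\frac{k_3}{\omega}\Big)^2>0 .
\end{equation}
By dominated convergence, $\tau=\gamma_-/\gamma_+\to0$ as $K\to\infty$.

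For $x\in\Vs'$ the field $\hat\phi_j(x)$ commutes with $\hat b$. This forces its part in the two modes to have the form $\xi_j\hat d+\xi_j^\star\hat d^\dag$, where $\hat d=\hat c_2+\tau\hat c_1^\dag$ and $\xi_j=\xi_j(x)\in\mathbb C$. Consider
\begin{equation}
\Psi=\frac{\ket{1,0}-\eta\ket{2,1}}{\sqrt{1+\eta^2}},\qquad\eta\in\mathbb R,
\end{equation}
with all other modes empty. The difference of the two occupation numbers is fixed, so $\langle\hat d^2\rangle=0$. Hence $\langle\En\rangle=\langle\no{\hat d^\dag\hat d}\rangle\sum_j|\xi_j|^2$ in $\Vs'$, where
\begin{equation}
\langle\no{\hat d^\dag\hat d}\rangle=\frac{(1+2\tau^2)\eta^2-2\sqrt2\,\tau\eta+\tau^2}{1+\eta^2}.
\end{equation}
For $\tau^2\leq1/2$ this vanishes at
\begin{equation}
\eta=\tau\,\frac{\sqrt2-\sqrt{1-2\tau^2}}{1+2\tau^2}.
\end{equation}
Then $p_1=1/(1+\eta^2)\to1$ as $K\to\infty$, which proves (c). By Theorem 2, this state is still revealed in every open subset of $\Vs'$ by the second or the third moment.

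\section{Concluding remarks}

The single-photon theorem of \cite{FJ} is the first member of a hierarchy. States with at most $N$ photons can hide the first $N-1$ moments of the energy outside a ball, but they cannot hide the first $N$ moments in any open region. Localizing the mean energy density therefore does not require infinitely many multiphoton components, even for states close to a single photon.

Localizing the whole energy statistics does require them, and their probabilities cannot be too small. A causal source acting on the vacuum produces a strictly localized state \cite{GS,GSreview}. By Theorem 3(b), unless this state is the vacuum, there is a $\mu>0$ such that $p_n\geq\mu^n/n!$ for infinitely many $n$.

Theorems 1, 2, and 3(a) assume that all moments of the total energy are finite. We have not determined whether Theorem 2 holds for $N\geq2$ under the weaker assumption $\langle\hat H^N\rangle<\infty$. Also, unlike Theorem 1, it gives no lower bound on the size of the deviation from the vacuum.

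\appendix

\section{Energy bounds}\label{bounds}

We recall the standard estimates \cite{FH} behind (R1) and (R2). Write $\hat R=1+\hat H$. The relation $(\hat R+\omega)\hat a_{\vec k,\sigma}=\hat a_{\vec k,\sigma}\hat R$ implies, for $r,p\geq0$,
\begin{equation}
(1+\omega)^{p}\|\hat R^r\hat a_{\vec k,\sigma}\Psi\|\leq\|\hat a_{\vec k,\sigma}\hat R^{r+p}\Psi\| .
\end{equation}
We insert this in (\ref{alpha}) and use the Cauchy-Schwarz inequality, together with $\int d^3k\,(1+\omega)^{-4}<\infty$ and $\sum_\sigma\int d^3k\,\omega\|\hat a_{\vec k,\sigma}\Phi\|^2=\|\hat H^{1/2}\Phi\|^2$. For any derivative $\partial^\gamma$ this gives
\begin{equation}
\|\hat R^r\partial^\gamma\hat\alpha_j(x)\Psi\|\leq C\|\hat R^{r+|\gamma|+5/2}\Psi\| ,
\end{equation}
uniformly in $x$. A matrix element of a normal product is a finite sum of terms $\langle\hat\alpha\cdots\hat\alpha\Phi,\hat\alpha\cdots\hat\alpha\Psi\rangle$, and $\hat\alpha$ solves the wave equation. This proves (R1).

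If $\hat U(x)$ is a normal-ordered polynomial of degree $n$, the same estimate bounds $|\langle\Phi,\hat U(x)\Psi\rangle|$ by $C\|\hat R^{3n}\Phi\|\,\|\hat R^{3n}\Psi\|$. From $[\hat H,\hat U(f)]=\hat U(i\partial_tf)$ we get
\begin{equation}
\hat R^r\hat U(f)=\sum_{l=0}^r\binom rl\hat U\big((i\partial_t)^lf\big)\hat R^{r-l}.
\end{equation}
Hence $\|\hat R^{r-3n}\hat U(f)\Psi\|\leq C_{f,r}\|\hat R^{r+3n}\Psi\|$ for all integers $r\geq0$. Only time derivatives of $f$ occur, so averaging in time alone is enough. This proves (R2). By these bounds, Wick's theorem extends by continuity from the usual domain of smooth finite-particle vectors to $\cD$.

\section{Vacuum two-point function}\label{twopoint}

Let $D(z)=-1/[4\pi^2s(z)]$, with $t\to t-i0$, be the two-point function of the massless scalar field. Summing over the polarizations in (\ref{alpha}) gives, for $i,j\in\{1,2,3\}$,
\begin{subequations}
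\begin{align}
W^{EE}_{ij}=W^{BB}_{ij}&=(\partial_i\partial_j-\delta_{ij}\Delta)D\nonumber\\
&=\frac{(t^2+|\vec z|^2)\delta_{ij}-2z_iz_j}{\pi^2s^3},\\
W^{EB}_{ij}=-W^{BE}_{ij}&=\sum_l\varepsilon_{ijl}\partial_t\partial_lD=\sum_l\frac{2\varepsilon_{ijl}\,t\,z_l}{\pi^2s^3}.
\end{align}
\end{subequations}
This proves (\ref{W}) and (\ref{axis}). At $\vec z=0$ the full $6\times6$ matrix is
\begin{equation}
W_{ij}(t,\vec0)=\frac{\delta_{ij}}{6\pi^2}\int_0^\infty d\omega\,\omega^3e^{-i\omega t}.
\end{equation}
The operators of Sec.~\ref{infinite} therefore satisfy $[\hat A_i,\hat A_j^\dag]=\kappa\delta_{ij}$, with $6\pi^2\kappa=\int_0^\infty d\omega\,\omega^3|\int dt\,g(t)e^{i\omega t}|^2>0$.

\section{From moments to correlation functions}\label{ordering}

We prove Lemma 2. Fix $m\leq M$ and consider the distribution
\begin{equation}
\Gamma(x_1,\dots,x_m)=\delta\langle\En(x_1)\cdots\En(x_m)\rangle .
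\end{equation}
Insert $f=\sum_l\lambda_lf_l$ in (\ref{dark}), with profiles $f_l$ and numbers $\lambda_l\geq0$, and take the coefficient of $\lambda_1\cdots\lambda_m$. Every test function is a linear combination of profiles, so the symmetrization of $\Gamma$ vanishes on $\cO^m$. It remains to remove the symmetrization.

By Wick's theorem and (R1), $\Gamma$ is a finite sum of smooth functions multiplied by products of contractions $W_{ij}(x_l-x_{l'})$ with $l<l'$. Each pair of points is joined by at most two contractions. All these products are boundary values obtained by the same prescription, $t_l\to t_l+il\epsilon$ with $\epsilon\downarrow0$. Under this shift $|s(x_l-x_{l'})|\geq\epsilon^2$, so that
\begin{equation}
\Pi=\lim_{\epsilon\downarrow0}\prod_{l<l'}s(x_l-x_{l'})^{-6}
\end{equation}
also exists as a distribution \cite{SW}. By (\ref{W}), each product of contractions is a polynomial times $\Pi$. Thus $\Gamma=S\,\Pi$ with a smooth function $S$.

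Consider the dense open subset of $\cO^m$ on which $s(x_l-x_{l'})\neq0$ for all $l<l'$. There $\Pi$ is a nonvanishing function and $W_{ij}(z)=W_{ji}(-z)$. The Wick expansion is then independent of the order of the factors, so $\Gamma$ equals its symmetrization and vanishes. Hence $S=0$ on this subset, and by continuity on all of $\cO^m$. It follows that $\Gamma=0$ on $\cO^m$. \hfill$\square$

\section{Separation of singular and regular terms}\label{cone}

We prove Lemma 3. Put $P_m(v)=2^{-m}|v|^{2m}$ for $v\in\mathbb R^6$, and let $z=x-y$. Wick's theorem gives
\begin{align}
\En(x)\En_m(y)={}&\no{P_1(\hat\phi(x))\,P_m(\hat\phi(y))}\nonumber\\
&+\sum_{ij}W_{ij}(z)\,\no{\hat\phi_i(x)\,(\partial_jP_m)(\hat\phi(y))}\nonumber\\
&+\frac12\sum_{ijl}W_{ij}(z)W_{il}(z)\,\no{(\partial_j\partial_lP_m)(\hat\phi(y))}.
\end{align}
Apply $\delta\langle\hat X\,\cdot\,\hat Y\rangle$ to this identity. For $s(z)\neq0$ all terms are smooth functions, so we may fix $y\in\cO$. Let $T>0$ satisfy $y+C_T\subset\cO$. The hypothesis becomes
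\begin{equation}
r(z)+\frac{F(z)}{s^3}+\frac{q(z)}{s^6}=0\qquad(s\neq0)\label{three}
\end{equation}
in a neighborhood of $C_T$. Here $q$ is a homogeneous quartic polynomial, $r$ is smooth with $r(0)=\delta\langle\hat X\En_{m+1}(y)\hat Y\rangle$, and $F=\sum_{ij}w_{ij}b_{ij}$ with
\begin{equation}
b_{ij}(z)=\delta\langle\hat X\,\no{\hat\phi_i(y+z)\,(\partial_jP_m)(\hat\phi(y))}\,\hat Y\rangle .
\end{equation}
By (R1) the $b_{ij}$ are smooth and $\Box b_{ij}=0$, where $\Box=\partial_t^2-\Delta$ acts on $z$. We show that the three terms of (\ref{three}) vanish separately in $C_T$.

By continuity, $q+s^3F+s^6r=0$ also where $s=0$. The last two terms are $O(|z|^6)$ at the origin, so $q=0$. Consequently
\begin{equation}
F=-s^3r .\label{divisible}
\end{equation}
For a smooth function $u$ and $n\geq1$,
\begin{equation}
\Box(s^nu)=s^{n-1}\big[4n(n+1)u+4n\,z^\mu\partial_\mu u+s\,\Box u\big].
\end{equation}
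Thus (\ref{divisible}) implies that $F$, $\Box F$, and $\Box^2F$ all vanish on the light cone $s=0$.

On the other hand, let $w$ be a polynomial and $\Box b=0$. Then $\Box(wb)=(\Box w)b+2\,\partial^\mu w\,\partial_\mu b$ is a sum of products of the same type, with polynomials of lower degree. Since the $w_{ij}$ are quadratic,
\begin{equation}
\Box^3F=0 .
\end{equation}

Finally, a smooth solution $u$ of $\Box u=0$ in $C_T$ that vanishes on $|\vec z|=t$ vanishes in all of $C_T$. Indeed, the energy $e(t)=\int_{|\vec z|\leq t}d^3z\,(|\partial_tu|^2+|\nabla u|^2)$ satisfies $e(0)=0$ and
\begin{equation}
e'(t)=\int_{|\vec z|=t}d\Sigma\,\big(|\partial_tu+\partial_\rho u|^2+|\nabla_{\!\perp}u|^2\big),
\end{equation}
where $\partial_\rho$ and $\nabla_{\!\perp}$ are the radial and angular derivatives. Only derivatives tangent to the cone appear, so $e'=0$. Hence $u$ is constant in $C_T$, and therefore zero.

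Applying this in turn to $\Box^2F$, $\Box F$, and $F$ gives $F=0$ in $C_T$. By (\ref{divisible}), $r=0$ in the interior of $C_T$, and by continuity $r(0)=0$. This is (\ref{raise}). For $m=1$ we have $\partial_jP_1(v)=v_j$. Evaluating $F=0$ at $z=(t'-t,\vec0)$ with the help of (\ref{axis}) gives (\ref{bilocal}) for $t'>t$, and for $t'=t$ by continuity. \hfill$\square$

\end{document}
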